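# Finite groups and blocks all of whose modular representations lift to characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare–Merkurjev and Scavia classified the finite groups all of whose mod $p$ representations lift modulo $p^2$. We solve the corresponding problem in characteristic zero, allowing arbitrary ramification, for each prime and each block. The main step is that every mod 2 representation of a generalized quaternion 2-group lifts to characteristic zero. We also solve the problem modulo $p^\ell$ for every $\ell\ge3$.

## 1. Introduction

Groups are finite and modules are finitely generated. Let $k$ be an algebraically closed field of characteristic $p$, let $W=W(k)$, and let $K$ be the fraction field of $W$. A $kG$-module *lifts to characteristic zero* if it is the reduction of an $\mathcal OG$-lattice, where $\mathcal O$ is the ring of integers of some finite extension of $K$.

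### Previous results

Following Khare–Larsen [KL], Khare and Merkurjev [KM] studied the groups all of whose mod $p$ representations lift modulo $p^2$, for every $p$. They proposed the list
$$C_{2^a},\qquad C_3\times C_{2^a},\qquad C_3\rtimes C_{2^a}.\tag{1}$$
Scavia [Sc] proved that, contrary to [KM, Proposition 4.2], generalized quaternion groups also have this property. The corrected answer is that $|G|$ is $2^a$ or $3\cdot2^a$, and the Sylow 2-subgroups are cyclic or generalized quaternion.

These results concern only the first infinitesimal lift. They rely on the fact that liftability modulo $p^2$ passes to direct summands, which fails for lifts to characteristic zero.

In characteristic zero, Hiss and Naehrig [HN] determined the liftable indecomposable modules in blocks with cyclic defect groups. For groups with generalized quaternion Sylow subgroups, Bleher [Bl] studied the deformation rings of certain modules whose stable endomorphisms are scalars.

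### New results

**Theorem A.** *Let $Q$ be a generalized quaternion 2-group and $p=2$. Every $kQ$-module lifts to characteristic zero.*

**Theorem B.** *Let $B$ be a block of $WG$ with defect group $\Delta$. Every $k\otimes B$-module lifts to characteristic zero if and only if either*

1. *$\Delta$ is cyclic (possibly trivial) and the inertial index of $B$ is at most 2; or*
2. *$\Delta$ is generalized quaternion and $B$ is nilpotent.*

The cyclic case of Theorem B follows from [HN]. Our contribution is the case of non-cyclic defect groups.

**Corollary C.** *(a) Let $P$ be a Sylow $p$-subgroup of $G$. Every $kG$-module lifts to characteristic zero if and only if either $P$ is cyclic and $|N_G(P):C_G(P)|\le2$, or $P$ is generalized quaternion and $G$ has a normal 2-complement.*

*(b) This holds for every prime if and only if $G\cong C_n\rtimes P$, where $n$ is odd, $P$ is a cyclic or generalized quaternion 2-group, and every element of $P$ acts on $C_n$ with order at most 2.*

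**Theorem D.** *Let $k_0$ be any subfield of $\overline{\mathbb F}_p$, for example $\mathbb F_p$, and let $\ell\ge3$. The following are equivalent:*

1. *every representation of $G$ over $k_0$ lifts to $W_\ell(k_0)$;*
2. *every representation of $G$ over $k_0$ lifts to $W(k_0)$;*
3. *a Sylow $p$-subgroup of $G$ is trivial, of order 3, or a cyclic 2-group.*

In particular, (1) is exactly the list of groups all of whose representations lift modulo $p^3$, or to $\mathbb Z_p$, for every $p$. Ramification is therefore necessary in Theorem A. Also, all representations of $\mathrm{SL}_2(3)$ lift modulo $p^2$ by [Sc], but some of its mod 2 representations have no lift to characteristic zero.

### Method

The proof of Theorem A occupies §§2–5 and does not use a classification of $kQ$-modules. A generic minimal counterexample would have period 2. We show that its periodicity class would remain central in the Ext algebra after any lift of the module and of the *algebra* $kQ$ to $W$. We then construct such a lift, in which the algebra is not a group algebra, and for which the class is not central.

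We use Mazur's bound on the relations of a deformation ring [Maz], and degeneration to a dihedral algebra in the spirit of Geiss [Ge]. The duality between $\mathrm{Ext}^1$ and $\mathrm{Ext}^2$ that we use is also an ingredient of [Sc].

## 2. Properties of a counterexample to Theorem A

In §§2–5, $p=2$ and $|Q|=4m$ with $m\ge2$. The cohomology of $Q$ has period 4, so Tate duality gives
$$\dim\mathrm{Ext}^1_{kQ}(M,M)=\dim\mathrm{Ext}^2_{kQ}(M,M).\tag{2}$$

**Lemma 2.1.** *Consider the $W$-scheme of associative multiplications on a free module of rank $q=|Q|$. Its completed local ring $S$ at the point $kQ$ is a power series ring $W[[t_1,\dots,t_s]]$.*

*Proof.* The group $HH^i(kQ)$ is the direct sum of the $H^i(C_Q(g),k)$ over the conjugacy classes of $Q$. Each centralizer is cyclic or generalized quaternion, so $\dim HH^1=\dim HH^2$.

Let $c$ be the number of conjugacy classes. The tangent space of the special fibre is the space of Hochschild 2-cocycles. It has dimension
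$$s=\dim HH^2+q^2-(\dim HH^1+q-c)=q^2-q+c.$$
So $S$ is a quotient of $W[[t_1,\dots,t_s]]$. The $\mathrm{GL}_q$-orbit of the semisimple algebra $KQ$ in the generic fibre also has dimension $q^2-(q-c)=s$, and its closure contains $kQ$. Hence $\dim S\ge s+1$, and the quotient map is an isomorphism. ∎

The universal algebra $\mathcal A$ over $S$ is unital, since its reduction is.

Let $\mathcal X=\mathrm{Hom}(Q,\mathrm{GL}_d)$, a scheme over $W$. A point of $\mathcal X(k)$ lifts to characteristic zero exactly when it lies in the closure of the generic fibre. So the non-liftable modules form an open subset of $\mathcal X_k$.

**Proposition 2.2.** *Suppose that $M\in\mathcal X(k)$ does not lift, and let $o$ be the dimension of its orbit. Then $\dim_M\mathcal X_k\ge o+1$. If equality holds, then $M$ has the following property.*

$(\star)$ *Let $R_0$ be $k$ or $W$. Let $\Lambda$ be an $R_0$-free algebra reducing to $kQ$, and $M'$ an $R_0$-free $\Lambda$-module reducing to $M$. Then every element of $\mathrm{Ext}^2_\Lambda(M',M')$ commutes with every element of $\mathrm{Ext}^1_\Lambda(M',M')$.*

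*Proof.* Let $r$ be the number in (2). Let $R$ be the completed local ring at $M$ of the $S$-scheme of $d$-dimensional representations of $\mathcal A$, and let $M_R$ be the universal module. The tangent space of the closed fibre has dimension $o+r$. So $R=T/I$ with $T=S[[z_1,\dots,z_{o+r}]]$. Let $\mathfrak m$ be the maximal ideal of the regular ring $T$.

The obstruction to lifting $M_R$ to $T/\mathfrak mI$ defines a map
$$(I/\mathfrak mI)^*\longrightarrow \mathrm{Ext}^2_{kQ}(M,M).\tag{3}$$
As in [Maz], this map is injective. Indeed, a nonzero element of the kernel would give a small extension $T/I'\to R$ with an $S$-algebra section. This is impossible because the two rings have the same relative tangent space. So $I$ is generated by at most $r$ elements.

The kernel of the map $S\to W$ defined by $WQ$ has $s$ generators, and $R\otimes_SW=\widehat{\mathcal O}_{\mathcal X,M}$. Since $M$ does not lift, 2 is nilpotent in this ring. Thus $\dim R\le s+\dim_M\mathcal X_k$, and
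$$r\ \ge\ \operatorname{ht}I\ \ge\ r+o+1-\dim_M\mathcal X_k .$$
This proves the inequality.

Suppose that equality holds. Then $I$ is generated by a regular sequence of length $r$. So $I/I^2\cong R^r$, and (3) is bijective. The obstruction to lifting $M_R$ to $T/I^2$ consists of $r$ elements of $\mathrm{Ext}^2(M_R,M_R)$, and these reduce to a basis of $\mathrm{Ext}^2(M,M)$.

These Ext groups are computed by the Hochschild complex, which consists of finite free $R$-modules. By cohomology and base change, $\mathrm{Ext}^2(M_R,M_R)$ therefore commutes with every base change $R\to R'$.

Now take $\Lambda,M'$ as in $(\star)$ and $\xi\in\mathrm{Ext}^1_\Lambda(M',M')$. The corresponding deformation $M'_\xi$ over $R_0[\epsilon]/(\epsilon^2)$ is a base change of $M_R$. So $\mathrm{Ext}^2(M'_\xi,M'_\xi)\to\mathrm{Ext}^2(M',M')$ is onto. Hence the connecting map to $\mathrm{Ext}^3(M',M')$ vanishes, and this map is the commutator with $\xi$. ∎

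**Lemma 2.3.** *Let $M$ be a module over a finite-dimensional symmetric algebra, and put $E^i=\widehat{\mathrm{Ext}}{}^i(M,M)$. If $E^2$ commutes with $E^1$ and $v\in E^2$ is invertible, then $v$ is central in $E^*$.*

*Proof.* The ring $E^0=E^2v^{-1}$ commutes with $E^1$. By Tate duality, $E^{-1}=v^{-1}E^1$ is the linear dual of $E^0$ as a bimodule. In particular it is faithful on each side.

For $\xi\in E^1$ and $\phi,\psi\in E^0$ we have $\xi\phi\psi=\psi(\xi\phi)=\xi\psi\phi$. So $E^0$ is commutative, and hence commutes with its dual $E^{-1}$. For $\eta\in E^{-1}$ we get $\phi v\eta=v\eta\phi=v\phi\eta$, whence $\phi v=v\phi$. Finally, $E^0$, $E^1$ and $v^{\pm1}$ generate $E^*$. ∎

**Proposition 2.4.** *If Theorem A fails for $Q$, then for some $d$ there is an open $\mathrm{GL}_d$-stable set $U\subset\mathcal X_k$ with infinitely many orbits such that:*

1. *$\dim\mathrm{End}(M)$ and the minimal number $n$ of generators of $M$ are constant on $U$;*
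2. *every $M\in U$ is indecomposable, satisfies $\Omega^2M\cong M$, and has property $(\star)$;*
3. *for $M\in U$, any product of two elements of $H^1(Q,k)$ annihilates $\widehat{\mathrm{Ext}}{}^*(M,k)$.*

*Proof.* Take $d$ minimal such that some $d$-dimensional module does not lift. All such modules are indecomposable. Choose a nonempty irreducible open stable set $U$ of them satisfying (1), and let $o$ be the common dimension of its orbits.

The algebra $kQ$ is tame [BD], so $\dim U\le o+1$. By Proposition 2.2, equality holds, so there are infinitely many orbits and $(\star)$ holds on $U$. Over a tame algebra, all but finitely many indecomposables of a given dimension are fixed by the Auslander–Reiten translate [CB, Theorem D]. Here that translate is $\Omega^2$. Orbits are closed in $U$, so removing finitely many of them gives (2).

For (3), put $H=\widehat H^*(Q,k)$. We use the following standard facts. There is an invertible $\omega\in H^4$. The space $H^1$ has a basis $a,b$ with $ab=0$ and $a^3,b^3\neq0$. The space $H^2$ has basis $a^2,b^2$.

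Let $v\in\widehat{\mathrm{Ext}}{}^2(M,M)$ be invertible. It is central by $(\star)$ and Lemma 2.3. Suppose that $a^2\tau\ne0$ for some homogeneous $\tau\in\widehat{\mathrm{Ext}}{}^*(M,k)$. Then $a\tau\notin k\,b\tau$. By Tate duality there is $\sigma\in\widehat{\mathrm{Ext}}{}^*(k,M)$ with $a\tau\sigma\neq0$ and $b\tau\sigma=0$ in $H^{-1}$. Thus $\tau\sigma=c\,\omega^{-1}a^2$ with $c\in k^\times$.

The element $\tau v\sigma\in H^0=k$ is zero. Otherwise $M$ would be some $\Omega^ik$, whereas $\Omega^2k\not\cong k$. Therefore
$$0=\tau v(\sigma\tau)=\tau(\sigma\tau)v=c\,\omega^{-1}a^2\tau v\neq0,$$
a contradiction. The same argument applies to $b^2$. ∎

## 3. Two multiplications

Over any commutative ring, let
$$D=\langle x,y\mid x^2=y^2=0,\ (xy)^m=(yx)^m\rangle .$$
A *word* means an alternating word in $x,y$. The words of length less than $2m$, together with $\zeta=(xy)^m$, form a basis of $D$. Let $J=(x,y)$. For an element or matrix $f$ over $D$, write $f_w$ for the coefficient of $w$ and $\bar f$ for the constant term.

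Given scalars $\delta,\delta',t$, put
$$X_t=t^{2m-3}\big((yx)^{m-1}y+t\delta\zeta\big),\qquad Y_t=t^{2m-3}\big((xy)^{m-1}x+t\delta'\zeta\big),$$
$$f*_tg=fg+f_xg_xX_t+f_yg_yY_t .$$
This product is associative. Indeed, both bracketings of a triple product equal
$$fgh+(f_xg_x\bar h+f_x\bar gh_x+\bar fg_xh_x)X_t+t^{2m-3}f_xg_xh_x\zeta+(\text{the same terms with }y).$$
Call the resulting algebra $A_t$. Thus $A_0=D$, and we write $(A,*)$ for $A_1$. Juxtaposition always denotes the product of $D$.

Each $A_t$ is symmetric, with the coefficient of $\zeta$ as symmetrizing form. For invertible $t$, the map $\theta_t:w\mapsto t^{|w|}w$ is both an automorphism of $D$ and an isomorphism $A\to A_t$.

The standard presentation of the quaternion group algebra ([Da]; [Er, Chapter III]) says that $kQ\cong A$ over $k$, for suitable $\delta,\delta'\in k$. Fix lifts of $\delta,\delta'$ to $W$. This defines $A$ and $A_t$ over $W$ and $K$.

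### Exact pairs

Let $\Lambda$ be one of these algebras over a field. Matrices act on row vectors from the right. For $f\in M_n(\Lambda)$, let
$$\mathrm{Ann}_\Lambda(f)=\mathrm{Hom}_\Lambda(\operatorname{coker}f,\ker f)$$
be the space of matrices whose $\Lambda$-products with $f$ on both sides vanish. Under the trace form, it is the orthogonal complement of the tangent space to the orbit of $f$. Hence
$$\dim\big(\mathrm{GL}_n(\Lambda)^2\text{-orbit of }f\big)=N-\dim\mathrm{Ann}_\Lambda(f),\qquad N=4mn^2.\tag{4}$$

Call $(f,g)$ *$\Lambda$-exact* if the 2-periodic sequence with maps $f,g$ is an exact complex over $\Lambda$. In that case $g$ identifies $\mathrm{Ann}_\Lambda(f)$ with $\mathrm{End}(\operatorname{coker}f)$, and the following hold.

* **(E1)** Every $h\in\mathrm{Ann}_\Lambda(f)$ is both a left and a right multiple of $g$ in $M_n(\Lambda)$, because $\Lambda^n$ is projective and injective.
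* **(E2)** The pair $(f,h)$ is exact if and only if $h$ corresponds to an automorphism. So if $\operatorname{coker}f$ is indecomposable and $g=h_1+h_2$ in $\mathrm{Ann}_\Lambda(f)$, then one of the pairs $(f,h_i)$ is exact.

We will use the condition
$$f_xg_x=g_xf_x=f_yg_y=g_yf_y=0.\tag{L}$$
It implies $f*_tg=fg$ and $g*_tf=gf$ for all $t$.

### Band pairs

Take words $u_i,u'_i$ ($i\in\mathbb Z/n$) of lengths between 1 and $2m-1$. Require that $u_i,u_i'$ begin with different letters, and that $u_i,u'_{i-1}$ end with different letters. For such a word $u$, let $u^*$ be the word of length $2m-|u|$ with $uu^*=u^*u=\zeta$. For units $a_i,b_i$, put
$$f=\sum_i\big(a_iu_iE_{ii}+b_iu_i'E_{i,i+1}\big),\qquad g=\sum_i\big(a_i^{-1}u_i^*E_{ii}-b_i^{-1}u_i'^*E_{i+1,i}\big).\tag{5}$$
We call $f$ a *band matrix*, $g$ its *partner*, and $(f,g)$ a *band pair*. Direct multiplication gives $fg=gf=0$. After reindexing, $(g,f)$ is also a band pair.

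Condition (L) holds exactly when no row or column of $f$ contains both a word of length 1 and a word of length $2m-1$. This does not depend on the coefficients.

Over a field, let $p_j$ be the generators of $\operatorname{coker}_Df$. If $u$ is a word in column $j$, the relations give $Jup_j=0$. So the cokernel is spanned by the elements
$$wp_j,\qquad w\text{ a possibly empty right factor of a word in column }j,\tag{6}$$
where $u_ip_i$ and $u_i'p_{i+1}$ are proportional and are counted once. Its dimension is thus at most $\sum(|u_i|+|u'_i|)$.

This bound and the corresponding bound for $g$ add up to $4mn$. It follows that $(f,g)$ is $D$-exact and that (6) is a basis. Each word sends basis vectors to scalar multiples of basis vectors.

We also allow the $a_i,b_i$ to be invertible $\mu\times\mu$ matrices, and then speak of *multiplicity* $\mu$. We use the classification of $D$-modules over $k$ [Ri, BR] in the following form.

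> In each dimension, all but finitely many indecomposable $D$-modules are cokernels of band matrices in which one coefficient is a Jordan block with nonzero eigenvalue and the other coefficients are identity matrices.

Finally, a *conjugate* of $(f,g)$ is a pair $(\alpha f\beta^{-1},\beta g\alpha^{-1})$ with $\alpha,\beta\in\mathrm{GL}_n(D)$. For matrices over $J$, conjugation preserves (L).

## 4. A counterexample comes from a band pair

**Proposition 4.1.** *Let $U$ and $n$ be as in Proposition 2.4. There is an $A$-exact pair $(f,g)$ over $k$, with $\operatorname{coker}_Af\in U$, which satisfies (L) and is conjugate to a band pair of multiplicity one.*

*Proof.* Define
$$\mathcal Z=\{(f,g)\in M_n(J)^2:\ fg=gf=0\text{ and (L) holds}\},\qquad Z(f)=\{h:(f,h)\in\mathcal Z\}.$$
The space $Z(f)$ lies in both $\mathrm{Ann}_D(f)$ and $\mathrm{Ann}_A(f)$. If $ef=fe'$ in $M_n(D)$, then $Z(f)$ is stable under $h\mapsto he$. Let $\mathcal U\subset\mathcal Z$ be the open set of $A$-exact pairs with $\operatorname{coker}_Af\in U$.

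**Step 1: $\dim\mathcal U\ge N+1$.** Each $M\in U$ has a minimal resolution given by an $A$-exact pair in $M_n(J)^2$. The action of $H^1(Q,k)=(J/J^2)^*$ on $\mathrm{Ext}^*(M,k)$ is given by the linear parts of the differentials. By Proposition 2.4(3), every such pair satisfies (L), and so lies in $\mathcal U$.

Put $j=\dim\mathrm{End}(M)$. The image of $\mathcal U$ under $(f,g)\mapsto f$ is a constructible union of infinitely many $\mathrm{GL}_n(A)^2$-orbits. By (4), each has dimension $N-j$. The fibres have dimension $j$. This proves the claim.

**Step 2: finding a band block.** Under $\mathrm{GL}_n(D)^2$, each $f\in M_n(J)$ is equivalent to a direct sum of minimal presentations of indecomposable modules, together with zero rows. So $M_n(J)$ is covered by finitely many constructible families. Each family consists of the orbits of block diagonal matrices with some number $c\ge0$ of band blocks, in which only the $c$ eigenvalues vary.

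For $f$ in such a family, the partners of these blocks, extended by zero and transported to $f$, give $c$ independent elements of $\mathrm{Ann}_D(f)$. Suppose that none lies in $Z(f)$. Since $Z(f)$ is stable under the block idempotents, their span meets $Z(f)$ trivially. Hence
$$\dim Z(f)\le\dim\mathrm{Ann}_D(f)-c.\tag{7}$$
By (4), the part of the family where $\dim\mathrm{Ann}_D(f)=j$ has dimension at most $c+N-j$. So the pairs in $\mathcal Z$ for which (7) holds form a set of dimension at most $N$.

By Step 1, there is therefore $(f,g)\in\mathcal U$ such that $f$ has a band block whose partner $h$ lies in $Z(f)$.

**Step 3: any such block is all of $f$, and $(f,h)\in\mathcal U$.** Let $e,e'\in M_n(D)$ be the idempotents of the block, so that $ef=fe'$ and $he=h$. For $a,b\in M_n(J)$, define
$$\kappa(a,b)=\sum a_wb_{w'},$$
summing over the factorizations of the word $(xy)^m$ into nonempty words $w,w'$. This is the coefficient of $(xy)^m$ in a product of lifts of $a,b$ to $k\langle x,y\rangle/(x^2,y^2)$. In particular $\kappa(a\phi,b)=\kappa(a,\phi b)$ for any matrix $\phi$. For $(a,b)\in\mathcal Z$ we also have
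$$\kappa(\phi a,b)=\kappa(\phi*a,b)=\bar\phi\,\kappa(a,b),\qquad \kappa(a,b\phi)=\kappa(a,b*\phi)=\kappa(a,b)\,\bar\phi.\tag{8}$$
For the $D$-product, this holds because the lifted product of $a$ and $b$ has no terms of length less than $2m$. The $*$-product adds the terms $\phi_ya_yb_y$ and $a_xb_x\phi_x$ respectively, and these vanish by (L).

For a band pair (5), $\kappa(g,f)$ is diagonal with entries $\pm1$. So in our situation the rank of $\kappa(h,f)$ is the size of the block.

By (E2), there is $g'\in\{ge,\ g(1-e)\}$ such that $(f,g')$ is $A$-exact. Write $h=\phi*g'$ by (E1). Then
$$0\ne\kappa(h,f)=\kappa(he,f)=\kappa(h,f)\bar e'=\bar\phi\,\kappa(g',f)\bar e'=\bar\phi\,\kappa(g'e,f).$$
Hence $g'=ge$ and $\kappa(g',f)\neq0$.

The module $\operatorname{coker}_Ag'=\Omega(\operatorname{coker}_Af)$ is also indecomposable. So $(f',g')$ is $A$-exact for some $f'\in\{ef,\ (1-e)f\}$. By (E1) and (8), $\kappa(g',f')\ne0$. Since $g'(1-e)=0$, we must have $f'=ef$. Thus $(ef,ge)$ is $A$-exact.

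Suppose that $e\neq1$. Choose a row $\rho$ of $1-e$ with nonzero constant term, and put $z=xy\,\rho$. Then $z*(ef)=zef=0$, so $z=z'*(ge)$ for some row $z'$. The two products agree modulo $J^3$. Hence
$$z=z(1-e)\equiv z'ge(1-e)=0\pmod{J^3},$$
which is false.

So $e=1$, and the block is all of $f$. Now $\kappa(h,f)$ is invertible, so $\phi$ is invertible. Thus $h$ and $g'$ have the same image over $A$, and $(f,h)\in\mathcal U$.

**Step 4: the multiplicity is one.** Replace the Jordan block in $(f,h)$ by a general invertible matrix, keeping the conjugating matrices fixed. The pair stays in $\mathcal Z$, and by openness it stays in $\mathcal U$. A general matrix is diagonalizable. So the new $f$ splits into $\mu$ band blocks whose partners lie in $Z(f)$. Step 3 gives $\mu=1$. ∎

## 5. A sign in characteristic zero

Let $(f,g)$ be an $A_t$-exact pair over a field, with cokernel $M$. Shifting the complex by two defines an invertible class $v\in\widehat{\mathrm{Ext}}{}^2(M,M)$. A *triple* is a solution $(\phi_0,\phi_1,\phi_2)$ of
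$$f*_t\phi_0=\phi_1*_tf,\qquad g*_t\phi_1=\phi_2*_tg.$$
The matrix $\phi_0$ induces an endomorphism of $M$, and $\phi_2$ induces its conjugate by $v$. Such an endomorphism factors through a projective module exactly when its matrix lies in
$$\mathcal B_t=g*_tM_n(A_t)+M_n(A_t)*_tf .$$
Call the pair *non-central* over $A_t$ if some triple has $\phi_2-\phi_0\notin\mathcal B_t$. In that case $v$ is not central. This property is unchanged by interchanging $f$ and $g$, which replaces $M$ by $\Omega M$. It is also unchanged by multiplying $g$ by a nonzero scalar.

**Lemma 5.1.** *Over a field of characteristic zero, every band pair of multiplicity one satisfying (L) is non-central over $D$.*

*Proof.* Let $\Gamma$ be the algebra $\langle x,y\mid x^2=y^2=0\rangle$. Put $\pi=(xy)^m-(yx)^m$ and $\theta=\theta_{-1}$. Then $\pi$ is a non-zero-divisor, $\pi a=\theta(a)\pi$ for all $a$, and $D=\Gamma/\Gamma\pi$.

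Define diagonal sign matrices $\varepsilon_0,\varepsilon_1$ as follows: $\varepsilon_0(i)=1$ exactly when $u_i$ ends in $y$, and $\varepsilon_1(i)=1$ exactly when $u_i$ begins with $x$. Reading (5) in $\Gamma$ gives
$$fg=\varepsilon_1\pi,\qquad gf=\varepsilon_0\pi,\qquad\theta(g)=\varepsilon_0g\varepsilon_1 .$$

Let $\phi_0$ induce an endomorphism of $M$, and lift it to $\Gamma$. Since $\pi$ is a left multiple of $f$, we can solve $f\phi_0=\phi_1f$ over $\Gamma$. Multiplying by $g$ on both sides and cancelling $\varepsilon_1\pi$ gives $g\phi_1=\varepsilon_0\theta(\phi_0)\varepsilon_0\,g$. So we may take
$$\phi_2=\varepsilon_0\theta(\phi_0)\varepsilon_0 .$$
It now suffices to find $\phi_0\notin\mathcal B_0$ with $\phi_2=-\phi_0$.

We use the following observation. If $\phi_0\in\mathcal B_0$ and $u,\tilde u$ are the two words in column $j$ of $f$, then
$$\text{the image of }p_j\text{ lies in }u^*M+\tilde u^*M.\tag{9}$$

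*Case 1: some word has length 1 or $2m-1$.* After interchanging $f$ and $g$ if necessary, $f$ has a word of length 1. By symmetry, say it is $u=x$, in column $j$. Take $\phi_0=xE_{jj}$. This induces an endomorphism because $Jxp_j=0$, and $\phi_2=-\phi_0$.

The basis vector $xp_j$ lies in $wM$ only when $w$ is a left factor of one of the two words in the row containing $u$. These words are $x$ and, by (L), a word of length at most $2m-2$ beginning with $y$. But $u^*$ has length $2m-1$. Also $\tilde u^*$ begins with $x$ and has length at least 2, again by (L). So (9) fails.

*Case 2: all lengths lie between 2 and $2m-2$.* We first find words $u,\hat u$ of $f$, one primed and one unprimed, with
$$u=w's,\qquad\hat u=sw,\qquad w',s,w\text{ nonempty}.$$
If some primed and unprimed words can be ordered so that the first ends with the letter that begins the second, take $s$ to be that letter. Otherwise all unprimed words begin and end with one letter, and all primed words begin and end with the other. All lengths are then odd and at least 3, and any pair works with $|s|=2$.

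In both situations, $(\hat u^*,u^*)$ is a pair of the same kind for $g$. So we may assume that $|u|+|\hat u|\le2m$.

Let $u$ and $\hat u$ lie in columns $j$ and $j'$, and take $\phi_0=wE_{jj'}$. This induces an endomorphism, because $uwp_{j'}=w'\hat up_{j'}=0$ and $\tilde uw=0$. The last letters of $u$ and $\hat u$ agree exactly when $|w|$ is even, and exactly one of the two words is primed. Hence $\varepsilon_0(j)\varepsilon_0(j')=-(-1)^{|w|}$, so $\phi_2=-\phi_0$.

The basis vector $wp_{j'}$ lies in $w''M$ only when $w''$ is a left factor of $w$. But $|u^*|\ge|\hat u|>|w|$, and $\tilde u^*$ and $w$ begin with different letters. So (9) fails again. ∎

Now fix words $u_i,u_i'$ for which (L) holds. Let $\mathcal P$ be the $W$-scheme of parameters $\gamma=(\alpha,\beta,(a_i),(b_i))$ for conjugates $(f_\gamma,g_\gamma)$ of the corresponding band pairs of multiplicity one. It is an open subscheme of an affine space. Each $(f_\gamma,g_\gamma)$ is a complex over every $A_t$.

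**Lemma 5.2.** *For $\gamma$ in a nonempty Zariski open subset of $\mathcal P_K$, the pair $(f_\gamma,g_\gamma)$ is exact and non-central over $A$.*

*Proof.* Let $\mathcal V\subset\mathcal P_K\times\mathbb A^1$ be the set of $(\gamma,t)$ for which the pair is $A_t$-exact. It is open and irreducible, and it contains the locus $t=0$. The ranks of both differentials are constant on $\mathcal V$. We compare the points $(\gamma,t)$ and $(\gamma,0)$.

*(i) The space of triples at $(\gamma,t)$ has dimension at least that at $(\gamma,0)$.* This dimension is $\dim\mathrm{Ann}_{A_t}(f)$ plus a constant. By (E1), each $h\in\mathrm{Ann}_D(f)$ is both a left and a right multiple of $g$. So $(f,h)$ satisfies (L), and $\mathrm{Ann}_D(f)\subset\mathrm{Ann}_{A_t}(f)$.

*(ii) $\mathcal B_t\subset\mathcal B_0$.* We show that $g*_tM_n(A_t)\subset gM_n(D)$; the argument for $f$ is symmetric. It suffices to show that $gM_n(D)$ contains
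$$c\,\zeta,\qquad g_xc\,(yx)^{m-1}y,\qquad g_yc\,(xy)^{m-1}x$$
for all constant matrices $c$. This assertion is invariant under conjugation, so let $g$ be as in (5).

If a word $u$ occurs at position $(i,j)$, and $w$ is a nonempty word with $uw\neq0$, then $g\cdot wE_{jl}$ is a nonzero multiple of $uwE_{il}$. Taking $w=u^*$ gives all the $c\,\zeta$. If row $i$ contains $x$, then by (L) its other word is a proper left factor of $(yx)^{m-1}y$. This gives the second family of matrices, and the third is obtained in the same way.

By (i), (ii) and semicontinuity, for general $\gamma$ the dimensions of both spaces at $(\gamma,0)$ equal their generic values on $\mathcal V$. So near such a point, the spaces of triples and the spaces $\mathcal B_t$ form vector subbundles. Non-centrality is therefore an open condition there. By Lemma 5.1, it holds on a nonempty open subset of $\mathcal V$.

Choose $t\in K^\times$ whose slice meets this subset, and apply $\theta_t^{-1}:A_t\to A$. Up to a scalar factor on $g$, this permutes our pairs by an automorphism of $\mathcal P_K$. The lemma follows. ∎

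**Proof of Theorem A.** Suppose that the theorem fails. By Proposition 4.1, for some choice of words there is $\gamma_0\in\mathcal P(k)$ whose pair is $A$-exact and has cokernel $M\in U$.

The lifts of $\gamma_0$ to $\mathcal P(W)$ are Zariski dense in $\mathcal P_K$. Choose such a lift $\gamma$ in the open set of Lemma 5.2. The complex $(f_\gamma,g_\gamma)$ over the $W$-algebra $A$ is exact modulo 2. So it is exact, and its cokernel $M'$ is $W$-free and reduces to $M$.

By $(\star)$, $\mathrm{Ext}^2$ commutes with $\mathrm{Ext}^1$ for $M'$, and hence for $K\otimes M'$. By Lemma 2.3, the periodicity class of $K\otimes M'$ is central. This contradicts the choice of $\gamma$. ∎

## 6. Proof of Theorem B and Corollary C

A $p$-group with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion. So there are four cases.

### 6.1. The defect group contains $E\cong C_p\times C_p$

Choose $\lambda\in k\setminus\mathbb F_p$. Let two generators of $E$ act on $V=k[t]/(t^p)$ by $1+t$ and $1+\lambda t$. Then $V$ is free over every subgroup of order $p$. By Mackey's formula, so is $\mathrm{Ind}_E^GV$. The latter is therefore free over every cyclic $p$-subgroup of $G$.

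Let $i\in B^\Delta$ be a source idempotent. The source algebra $iBi$ is free as a right $W\Delta$-module, of some rank $c$ prime to $p$ [Th, §44]. Put $M=Bi\otimes_{W\Delta}\mathrm{Ind}_E^\Delta V$. This is a direct summand of $\mathrm{Ind}_E^GV$.

If $L$ lifts $M$, then the $\mathcal O\Delta$-lattice $iL$ is free over every cyclic subgroup of $\Delta$. So its character vanishes off the identity, and $|\Delta|$ divides its rank. But that rank is $\dim iM=c|\Delta|/p$. Hence $M$ does not lift.

### 6.2. The defect group is cyclic

The case $\Delta=1$ is clear. Otherwise let $e$ be the inertial index and put $\mu=(|\Delta|-1)/e$. There are $e(e\mu+1)$ indecomposable modules. By [HN], for $\mathcal O$ large enough, the number that lift is $\mu+1$ if $e=1$ and $e(2\mu+1)$ if $e>1$. So all modules lift exactly when $e\le2$.

### 6.3. The defect group is generalized quaternion and $B$ is nilpotent

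By Puig's theorem [Pu], $B$ is Morita equivalent to $W\Delta$. So all modules lift by Theorem A.

### 6.4. The defect group is generalized quaternion and $B$ is not nilpotent

Let $|\Delta|=2^a$. By Erdmann's tables [Er], as refined by Macgregor [Mac], the rows of the decomposition matrix of $B$ are given by one line of the following table. The first two lines require $a\ge4$.

| Height 0 | Height 1 (row repeated $2^{a-2}-1$ times) | Height $a-2$ |
|---|---|---|
| 10, 10, 11, 11 | 21 | 01 |
| 10, 10, 11, 11 | 01 | 21 |
| 100, 110, 101, 111 | 211 | 010, 001 |
| 100, 110, 101, 111 | 001 | 010, 211 |
| 100, 010, 001, 111 | 011 | 110, 101 |

Let $P$ be the indecomposable projective $B$-lattice belonging to the last column. Its character is multiplicity-free. It consists of two characters of height 0, the $2^{a-2}-1$ characters of height 1, and one further character $\chi$ of height $a-2$.

We claim that $\chi$ is $K$-valued, and that the other constituents form at least three Galois orbits over $K$. The Galois action is through a 2-group, and it preserves heights and Brauer characters. If $a=3$, the four constituents have different rows, which proves the claim. If $a\ge4$, then $\chi$ is the only constituent of its height. The number of constituents of height 1 is odd and greater than 1, so they form at least two orbits. Those of height 0 give a third.

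The ring $E=\mathrm{End}(P)$ is commutative and local. Put $\bar P=P/2P$ and $\bar E=E/2E=\mathrm{End}(\bar P)$. For an ideal $I$ of $\bar E$, we have $\mathrm{Hom}(\bar P,\bar P/I\bar P)\cong\bar E/I$ as $\bar E$-modules. So the modules $\bar P/I\bar P$ are pairwise non-isomorphic.

Suppose that they all lift. Each lift is a torsion-free quotient of $\mathcal O\otimes P$. By multiplicity-freeness, its reduction is determined by its set of irreducible constituents. So $\bar E$ has only finitely many ideals. As $k$ is infinite, the maximal ideal of $\bar E$ is principal.

Hence $E\cong W[t]/(F)$, with $F$ monic and congruent to a power of $t$ modulo 2. The irreducible factors of $F$ correspond to the Galois orbits of constituents. Write $F=(t-t_0)F_1$, where $t_0\in2W$ corresponds to $\chi$. Since $F_1$ has at least three irreducible factors, 8 divides $F_1(t_0)$.

Let $e_\chi$ be the central idempotent of $\chi$. Then $E\cap Ke_\chi=WF_1(t_0)e_\chi\subset8We_\chi$. On the other hand, $(|G|/\chi(1))e_\chi\in WG$, and the 2-part of $|G|/\chi(1)$ is 4. So $4e_\chi\in E$, a contradiction. This completes the proof of Theorem B. ∎

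### 6.5. Proof of Corollary C

The principal block has defect group $P$, and it is nilpotent exactly when $G$ has a normal $p$-complement. In that case every block is nilpotent. If $P$ is cyclic, the principal block has inertial index $|N_G(P):C_G(P)|$, and by Burnside's fusion theorem every other inertial index divides this number. So (a) follows from Theorem B.

The groups in (b) satisfy the condition in (a) for every $p$. Conversely, suppose that $G$ does. Then $G$ has a normal 2-complement $H$; this is automatic when the Sylow 2-subgroup is cyclic. Each Sylow subgroup $P'$ of $H$ is cyclic, and $|N_H(P'):C_H(P')|$ is odd and at most 2. By Burnside's transfer theorem, $H$ has a normal $p$-complement for every $p$. So $H$ is nilpotent, hence cyclic. The condition on the action follows from (a). ∎

## 7. Proof of Theorem D

The implication (2)⇒(1) is trivial.

**(3)⇒(2).** We may assume that $k_0$ is finite, and put $W_0=W(k_0)$. Summands of permutation modules lift to $W_0$, and hence so do their syzygies. If the Sylow subgroup is trivial or of order 3, this covers every indecomposable module. Indeed, the indecomposable $k_0C_3$-modules are $k_0$, $\Omega k_0$ and $k_0C_3$.

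If $p=2$ and the Sylow subgroup $C$ is cyclic, then $G=H\rtimes C$ with $|H|$ odd. The ring $W_0H$ is a product of rings $M_d(W')$, with $d$ odd and $W'$ unramified over $W_0$. By Clifford theory, we may consider a single factor and assume that $C$ stabilizes it.

The obstruction to extending the $H$-module $W'^d$ to a semilinear $G$-module lies in $H^2(C,W'^\times)$. Taking determinants shows that it is killed by $d$, so it vanishes. The corresponding factor of $W_0G$ is therefore Morita equivalent to the skew group ring $W'\rtimes C$.

This ring is an Azumaya algebra over $W''[C']$, where $W''$ is the fixed ring and $C'$ is the kernel of the action. The ring $W''[C']$ is complete local with finite residue field, so the Azumaya algebra is a matrix algebra. We are reduced to a cyclic group of order $2^a$. As in [KM, Corollary 3.4], every Jordan block lifts, because $t^{2^a}-1$ has a monic divisor in $\mathbb Z[t]$ of each degree up to $2^a$.

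**(1)⇒(3).** Put $k=\overline{\mathbb F}_p$. Nonvanishing of the obstruction modulo $p^2$ is preserved by extension of the residue field. By [KM, Proposition 2.3, Corollary 3.2, Propositions 4.1 and 5.1], the Sylow subgroup is therefore either as in (3) or generalized quaternion. It remains to exclude the second possibility.

A lift of a representation that is trivial on a normal subgroup of odd order is again trivial on that subgroup. So we may factor out the largest such subgroup. By the Brauer–Suzuki theorem [BS], the involution $z$ of a subgroup $Q_8=\langle i,j\rangle$ is then central in $G$.

Choose $\lambda\in\mathbb F_8\setminus\mathbb F_2$. Let $Q_8$ act on $V=\mathbb F_8^2$ by
$$i\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad j\mapsto\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}.$$
Let $M=\mathrm{Ind}_{Q_8}^GV$, regarded as a representation over $\mathbb F_2$. We show that $k\otimes M$ does not lift to $W_3(k)$.

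In such a lift, $z$ acts as $1+2\eta$, and $z^2=1$ gives $\eta^2\equiv\eta\pmod2$. Modulo 4, the matrix $\eta^2$ is then an idempotent commuting with $G$, and $z$ acts as $1+2\eta^2$. So the lift modulo 4 is a direct sum of two representations, on which $z$ acts as $1$ and as $-1$.

The indecomposable $kQ_8$-module $k\otimes_{\mathbb F_8}V$ is a direct summand of the reduction of one of these. Taking the corresponding diagonal block, as in [KM, Lemma 2.2], gives lifts $I,J\in\mathrm{GL}_2(W_2(k))$ of the two displayed matrices with
$$I^2=J^2=(IJ)^2=\varepsilon,\qquad\varepsilon=\pm1 .$$

The matrices $I,J,IJ$ are non-scalar modulo 2. By Cayley–Hamilton, each has trace 0 and determinant $-\varepsilon$. Multiplicativity of the determinant forces $\varepsilon=-1$. Their diagonal entries are congruent to 1 modulo 2, so the conditions $\det I=\det J=1$ force the lower left entries of $I$ and $J$ to be $2$ and $2\lambda^{-1}$. Hence
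$$0=\operatorname{tr}(IJ)=2(1+\lambda+\lambda^{-1}).$$
This is impossible because $\lambda\notin\mathbb F_4$. ∎
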